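\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TSP}{\mathsf{TSP}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Sharper Bounds for the Euclidean TSP Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shortest tour through $n$ independent uniform points in the unit square has length asymptotic to $\beta\sqrt n$, where $\beta$ is the Beardwood--Halton--Hammersley constant. The best deterministic bounds so far are $0.6421\le\beta\le0.8810$, due to Dong and Cao. We prove that $0.6602\le\beta\le0.8790$. The lower bound also exceeds the value $0.6536$ that was known only as a Monte Carlo confidence bound. Its proof combines Euler's formula for Delaunay graphs with vertex potentials, and it reduces to a few Gaussian integrals that can be evaluated by hand. The upper bound is an analytic refinement of the computation of Dong and Cao.
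\end{abstract}

\section{Introduction}

For a finite set $X\subset\R^2$, let $\TSP(X)$ be the length of a shortest closed tour through $X$. For random points, its growth is described by the theorem of \citet{BHH}.

\begin{theorem}[BHH Theorem]
There is a constant $\beta$ such that, for independent uniform points $X_1,X_2,\ldots$ in the unit square, $\TSP(\{X_1,\ldots,X_n\})/\sqrt n\to\beta$ almost surely.
\end{theorem}

Experiments suggest that $\beta\approx0.712$ \citep{ABCC}, but the proven bounds are far from this value. The current record is due to \citet{DC}. They proved $0.6421\le\beta\le0.8810$ by computer, and they obtained the confidence interval $[0.6536,0.8749]$ by sampling. We improve both deterministic bounds.

\begin{theorem}[Main result]\label{thm:main}
We have
\[
0.6602\le\beta\le0.8790 .
\]
\end{theorem}

For the lower bound, we split the length of each tour edge at a threshold $\rho$. Below $\rho$, the length is controlled by the number of components of a random geometric graph. Euler's formula bounds this number by local counts, so components of all sizes are treated at once. Branch points of the graph give an additional term. Above $\rho$, we charge the entire excess length to the points that have fewer than two neighbors within distance $\rho$, and we subtract the amount charged twice.

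For the upper bound, we keep the tour of \citet{DC} and use their computed estimate as an input. That estimate replaces mean edge lengths by root mean squares. We show that this step gives away more than $0.002$ per point, whichever visiting orders their rule selects.

Section~\ref{sec:lit} discusses earlier work. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

\section{Literature Review}\label{sec:lit}

The lower bound $5/8$ of \citet{BHH} charges each point half the distances to its two nearest neighbors. Building on \citet{Stein}, \citet{GJ} raised it to $0.6277$. The closest work to ours is \citet{DC}, who integrate path-cover numbers of threshold graphs over the threshold. They obtain a series with one $(2k-2)$-dimensional integral for each component size $k$, and they evaluate it rigorously for $k\le5$ and by sampling for $k\le10$. We start from the same integration over thresholds, which \citet{AB} had used for the minimum spanning tree. Vertex potentials for the TSP go back to \citet{HK}. The Gabriel edges and acute triangles counted below are the critical simplices of the Poisson--Delaunay mosaic, studied by \citet{ENR}.

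The upper bounds descend from the strip tour of \citet{BHH}, which gives $0.9212$. \citet{Stein} and \citet{CY} reorder points within a strip. \citet{GG} also move points between strips and prove $\beta\le0.90367$, and \citet{DC} reach $0.8810$ with blocks of five points. Like \citet{GG}, we subtract an analytic saving from an earlier computed bound, although the saving has a different source. Sampling gives smaller upper \emph{confidence} bounds, namely $0.8749$ in \citet{DC} and about $0.851$ in \citet{GG}. Our deterministic upper bound does not reach those values.

\section{Derivation of the Lower Bound}\label{sec:lower}

Section~\ref{sec:prelim} proves two inequalities that hold for every tour. Section~\ref{sec:master} takes their expectations, and Section~\ref{sec:num} evaluates the resulting integrals.

\subsection{Preliminaries}\label{sec:prelim}

Let $\cP$ be a Poisson process of unit intensity on $\R^2$, and let $Q_t=[0,t]^2$. We write $B(u,r)$ for the closed disk with center $u$ and radius $r$, and $|uv|$ for the distance between $u$ and $v$.

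\begin{lemma}[\citealp{BHH,Steele}]\label{lem:poisson}
$\beta=\lim_{t\to\infty}t^{-2}\,\E[\TSP(\cP\cap Q_t)]$.
\end{lemma}

Almost surely, $\cP$ has no three collinear points, no four cocircular points, no right angles and no repeated distances. Fix such a realization, a subset $X\subset\cP$ of $n\ge8$ points, and a Hamiltonian cycle $H$ on $X$. Let $N_H(r)$ count the edges of $H$ longer than $r$. Fix $\rho\in(0,1]$ and put $c_{uv}=(|uv|-\rho)_+$. The length of $H$ is
\begin{equation}\label{eq:split}
\ell(H)=\int_0^\rho N_H(r)\dd r+\sum_{uv\in H}c_{uv}.
\end{equation}
We begin with the first term.

\begin{definition}
The graph $G_r$ joins two points of $X$ at distance at most $r$. An edge of $G_r$ is \emph{bare} if its endpoints have no common neighbor. A \emph{fork} is a vertex with exactly three neighbors, no two of which are adjacent. Let $f_r$ be the number of forks, and let $h_r$ be the number of edges that join two forks.
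\end{definition}

\begin{definition}
A pair $uv$ is a \emph{Gabriel edge} if the open disk with diameter $uv$ contains no point of $X$. A triple is a \emph{Delaunay triangle} if its open circumdisk contains no point of $X$. Let $g_r$ be the number of Gabriel edges of length at most $r$. Let $\tau_r$ be the number of acute Delaunay triangles whose sides all have length at most $r$.
\end{definition}

Recall that the Delaunay triangles triangulate the convex hull of $X$, and that every Gabriel edge is an edge of this triangulation.

\begin{lemma}\label{lem:short}
For every $r>0$,
\[
N_H(r)\ge n-1-g_r+\tau_r+f_r-h_r .
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of bare edges of $G_r$ that are not in $H$. The three edges at a fork are bare, and at least one of them is not in $H$. Choose one such edge at each fork. An edge that is chosen twice joins two forks, so $|S|\ge f_r-h_r$.

A point in the open disk with diameter $uv$ is closer than $|uv|$ to both $u$ and $v$. Hence all edges of $S$ are Gabriel edges. Let $D$ be the plane graph on $X$ formed by the Delaunay edges of length at most $r$ that are not in $S$. We claim that the endpoints of every edge $uv$ of $G_r-S$ are connected in $D$. If $uv$ is a Gabriel edge, it belongs to $D$. Otherwise there is a point $z$ in the disk with diameter $uv$. The edges $uz$ and $zv$ are shorter than $uv$ and are not bare, so the claim follows by induction on length.

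Deleting the edges longer than $r$ from $H$ leaves at most $N_H(r)+1$ connected pieces, all contained in $G_r-S$. By the claim, $D$ has at most $N_H(r)+1$ components.

Let $o_r$ be the number of obtuse Delaunay triangles with all sides at most $r$. Suppose that a Delaunay edge $uv$ is not a Gabriel edge, and take $z$ as above. The Delaunay triangle on the same side of $uv$ as $z$ does not have $z$ inside its circumdisk. Its angle opposite $uv$ is therefore at least $\angle uzv>\pi/2$, and $uv$ is its longest side. Distinct edges give distinct obtuse triangles, so $D$ has at most $g_r+o_r-|S|$ edges. Each of the $\tau_r+o_r$ Delaunay triangles with sides at most $r$ is a bounded face of $D$, because its sides are not bare. By Euler's formula, the number of components of $D$ is at least
\[
n-(g_r+o_r-|S|)+(\tau_r+o_r)\ge n-g_r+\tau_r+f_r-h_r . \qedhere
\]
\end{proof}

We turn to the second term of \eqref{eq:split}. The next quantities are defined from the whole process $\cP$.

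\begin{definition}\label{def:W}
For $u\in\cP$, let $\nu(u)$ be its nearest neighbor, and let $d_1(u)<d_2(u)$ be the distances to its two nearest neighbors. Put
\[
a_u=(d_1(u)-\rho)_+,\qquad b_u=(d_2(u)-\rho)_+ .
\]
For distinct $u,v\in\cP$, let $W_{uv}$ be the measure of the set of $x\in(0,c_{uv})$ with the following property: each of the disks $B(u,\rho+x)$ and $B(v,\rho+c_{uv}-x)$ contains at most one point of $\cP\setminus\{u,v\}$, and their intersection contains none.
\end{definition}

\begin{lemma}\label{lem:long}
We have
\[
\sum_{uv\in H}c_{uv}\ge\sum_{u\in X}(a_u+b_u)-\sum_{\{u,v\}\subset X}W_{uv}.
\]
\end{lemma}

\begin{proof}
Put $\delta_u=b_u-a_u$. Fix a pair $uv$ and write $c=c_{uv}$. If $v=\nu(u)$, then $c=a_u$, and otherwise $c\ge b_u$. In both cases
\[
\min(b_u,c)=b_u-\delta_u\one\{\nu(u)=v\}.
\]
The set $J=\{x\in(0,c):b_u>x,\ b_v>c-x\}$ has measure $(\min(b_u,c)+\min(b_v,c)-c)_+$. It consists of those $x$ for which each disk in Definition~\ref{def:W} contains at most one point of $\cP\setminus\{u,v\}$. Its measure is thus $W_{uv}+W'_{uv}$, where $W'_{uv}$ measures the $x\in J$ for which the two disks share such a point. Therefore
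\begin{equation}\label{eq:edge}
c_{uv}\ge b_u+b_v-\delta_u\one\{\nu(u)=v\}-\delta_v\one\{\nu(v)=u\}-W'_{uv}-W_{uv}.
\end{equation}
If $x\in J$ and the disks share a point $z$, then $z=\nu(u)=\nu(v)$, and we have $a_u\le x<b_u$ and $a_v\le c-x<b_v$. Hence $W'_{uv}\le\min(\delta_u,\delta_v)$, and $W'_{uv}=0$ unless $\nu(u)=\nu(v)$.

For $z\in\cP$, let $S_z=\{u\in X:\nu(u)=z\}$. Any two points of $S_z$ subtend an angle of at least $\pi/3$ at $z$, so $|S_z|\le6$. Since $n\ge8$, the edges of $H$ inside $S_z\cup\{z\}$ form a forest. Give such an edge the weight $\delta_u$ if it has the form $uz$, and the weight $W'_{uv}$ if it joins $u,v\in S_z$. Root each tree of the forest, choosing $z$ as the root when the tree contains it. The weight of each edge is at most $\delta_u$, where $u\in S_z$ is its endpoint farther from the root. The total weight of the forest is therefore at most $\sum_{u\in S_z}\delta_u$.

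The sets $S_z$ partition $X$. So when we sum \eqref{eq:edge} over $H$, the terms involving $\delta$ and $W'$ subtract at most $\sum_{u\in X}\delta_u$. Every point has degree two in $H$, and $2b_u-\delta_u=a_u+b_u$. The lemma follows because $W_{uv}\ge0$.
\end{proof}

\subsection{The lower bound}\label{sec:master}

Two unit disks whose centers are at distance one overlap in a lens of area $L=2\pi/3-\sqrt3/2$. Define
\[
C=\pi-L,\qquad A=L-\frac\pi4,\qquad
w=\frac1A\Big(\frac{\sqrt3}2-\frac\pi8\Big),\qquad
V=\frac{\sqrt3\,\pi^2}{8}-\frac{7\pi}{12}.
\]
For $x,y\ge0$, take two disks of radii $\rho+x$ and $\rho+y$ whose centers are at distance $\rho+x+y$. Let $\lambda=\lambda(x,y)$ be the area of their intersection, and put
\[
\alpha_1=\pi(\rho+x)^2-\lambda,\qquad \alpha_2=\pi(\rho+y)^2-\lambda .
\]

\begin{theorem}\label{thm:master}
For every $\rho\in(0,1]$, we have $\beta\ge I_1+I_2+I_3-I_4$, where
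\begin{align*}
I_1&=\int_0^\rho\Big(2e^{-\pi r^2/4}-1+\pi A\int_0^r s^3e^{-w\pi s^2/4}\dd s\Big)\dd r,\\
I_2&=V\int_0^\rho r^6e^{-\pi r^2}\Big(1-\frac9{16}C^2r^4e^{-Cr^2}\Big)\dd r,\\
I_3&=\int_\rho^\infty(2+\pi r^2)e^{-\pi r^2}\dd r,\\
I_4&=\pi\int_0^\infty\!\!\int_0^\infty(\rho+x+y)(1+\alpha_1)(1+\alpha_2)e^{-\alpha_1-\alpha_2-\lambda}\dd x\dd y .
\end{align*}
\end{theorem}

The terms $I_1$ and $I_2$ come from Euler's formula and from forks, while $I_3-I_4$ comes from Lemma~\ref{lem:long}. To count forks we use three classical cluster integrals of the hard-disk gas \citep{Rowlinson,Hemmer}. They are listed, in units of powers of $\pi/2$, in Tables 1--3 of \citet{CM}.

\begin{lemma}[Hard-disk cluster integrals]\label{lem:virial}
Let $x_1,x_2,x_3$ be independent uniform points in a unit disk, and write $x_i\sim x_j$ if $|x_ix_j|\le1$. The events $\{x_1\sim x_2\}$, $\{x_1\sim x_2,\ x_1\sim x_3\}$ and $\{x_1\sim x_2,\ x_1\sim x_3,\ x_2\sim x_3\}$ have respective probabilities
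\[
1-\frac{3\sqrt3}{4\pi},\qquad
1-\frac{\sqrt3}{\pi}-\frac5{6\pi^2},\qquad
1-\frac{3\sqrt3}{2\pi}+\frac1{\pi^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Apply \eqref{eq:split} and Lemmas~\ref{lem:short} and~\ref{lem:long} to an optimal tour of $X=\cP\cap Q_t$. The event $|X|<8$ has probability exponentially small in $t^2$ and contributes $o(1)$ to all the expectations below.

Whether a point, pair or triple is counted in $f_r$, $h_r$, $g_r$ or $\tau_r$ depends only on the points within distance $2r$ of it. For $\tau_r$, this holds because an acute triangle with sides at most $r$ has circumradius at most $r/\sqrt3$. The expectation of each count is therefore $t^2$ times its density in $\cP$, plus an error $O(t)$ that is uniform in $r\le\rho$. We compute the densities with the Mecke formula \citep[Theorem~4.4]{LP}. Unordered pairs at distance in $\mathrm ds$ have density $\pi s\dd s$.

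\smallskip
\emph{Gabriel edges.} Their density is $\int_0^r\pi se^{-\pi s^2/4}\dd s=2(1-e^{-\pi r^2/4})$.

\smallskip
\emph{Acute triangles.} Fix a segment $uv$ of length $s$. The points $z$ for which $uvz$ is acute with longest side $uv$ fill the lens $B(u,s)\cap B(v,s)$ minus the disk with diameter $uv$. This region has area $As^2$. If $\gamma$ is the angle at $z$, then the circumdisk has area $(\pi s^2/4)\csc^2\gamma$.

Take $s=1$, and let $\theta$ be the angle at $u$. On each side of $uv$, the region is described by $\pi/3<\gamma<\pi/2$ and $\pi-2\gamma<\theta<\gamma$. Its area element is $\sin\theta\sin(\theta+\gamma)\csc^3\gamma\dd\theta\dd\gamma$. The integral of $\csc^2\gamma$ over both sides is thus
\[
\int_{\pi/3}^{\pi/2}\big((3\gamma-\pi)\cos\gamma-\sin3\gamma\big)\csc^5\gamma\dd\gamma=\frac{\sqrt3}2-\frac\pi8=wA .
\]
So $\csc^2\gamma$ has mean $w$ over the region. By Jensen's inequality, the density of the triangles counted in $\tau_r$ is at least $\pi A\int_0^rs^3e^{-w\pi s^2/4}\dd s$. Together with the Gabriel edges and the term $n$, this gives $I_1$.

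\smallskip
\emph{Forks.} By Lemma~\ref{lem:virial} and inclusion--exclusion, three uniform points in a unit disk are pairwise more than one apart with probability $3\sqrt3/(4\pi)-7/(2\pi^2)=6V/\pi^3$. Forks therefore have density $Vr^6e^{-\pi r^2}$.

\smallskip
\emph{Adjacent forks.} Condition on the configuration in $B(u,r)$, where $u$ is a fork, and let $v$ be one of its three neighbors. The edge $uv$ is bare, so the other neighbors of $v$ are the points in the crescent $K=B(v,r)\setminus B(u,r)$. These form a Poisson process independent of the conditioning, and $K$ has area $m\le Cr^2<2$. For $v$ to be a fork, $K$ must contain exactly two points, and they must be more than $r$ apart.

Every $z\in B(v,r)$ with $\angle zvu\le\pi/3$ lies in $B(u,r)$. Hence $K$ is covered by four sectors of $B(v,r)$ of angle $\pi/3$, each of diameter $r$. By the Cauchy--Schwarz inequality, two independent uniform points of $K$ fall in the same sector with probability at least $1/4$. Since $m^2e^{-m}$ increases on $[0,2]$, the conditional probability that $v$ is a fork is at most
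\[
\frac34\cdot\frac{m^2}{2}e^{-m}\le\frac38C^2r^4e^{-Cr^2}.
\]
Each fork has three neighbors, and each edge counted in $h_r$ is seen from both ends. The density of these edges is thus at most $\frac9{16}C^2r^4e^{-Cr^2}$ times the density of forks. This gives $I_2$.

\smallskip
\emph{Long edges.} For a typical point, $d_1>r$ has probability $e^{-\pi r^2}$, and $d_2>r$ has probability $(1+\pi r^2)e^{-\pi r^2}$. Hence $\E\sum_{u\in X}(a_u+b_u)=t^2I_3$. For a pair at distance $\rho+x+y$, the property in Definition~\ref{def:W} holds at $x$ with probability
\[
e^{-\lambda}\cdot(1+\alpha_1)e^{-\alpha_1}\cdot(1+\alpha_2)e^{-\alpha_2}.
\]
Integrating against the pair density $\pi(\rho+x+y)$ gives $\E\sum_{\{u,v\}\subset X}W_{uv}\le t^2I_4$.

We now divide by $t^2$ and apply Lemma~\ref{lem:poisson}.
\end{proof}

\subsection{Deterministic lower bound}\label{sec:num}

Take $\rho=0.95$. Repeated integration by parts gives the rapidly convergent series
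\begin{equation}\label{eq:K}
K_j(b,x):=\int_0^xr^{2j}e^{-br^2}\dd r
=x^{2j+1}e^{-bx^2}\sum_{i\ge0}\frac{(2bx^2)^i}{(2j+1)(2j+3)\cdots(2j+2i+1)} .
\end{equation}
Since $w=1.068525\ldots<1.0686$, we have
\begin{align*}
I_1&\ge2K_0(\pi/4,\rho)-\rho+\pi A\rho^5T,
\qquad T=\sum_{i\ge0}\frac{(-1.0686\,\pi\rho^2/4)^i}{i!\,(2i+4)(2i+5)},\\
I_2&=V\Big(K_3(\pi,\rho)-\frac9{16}C^2K_5(\pi+C,\rho)\Big),\\
I_3&=\frac52\Big(\frac12-K_0(\pi,\rho)\Big)+\frac\rho2e^{-\pi\rho^2}.
\end{align*}
To bound $I_4$, we replace the lens area by a linear function.

\begin{lemma}\label{lem:lens}
Let $\kappa=(2\pi/3-\sqrt3)\rho$. Then $\lambda(x,y)\le L\rho^2+\kappa(x+y)$ for all $x,y\ge0$.
\end{lemma}

\begin{proof}
The line through the two centers meets the lens in a segment of length $\rho$. The perpendicular bisector of this segment cuts the lens into two parts. One lies in a cap of depth $\rho/2$ of the first disk, and the other lies in such a cap of the second disk. In a disk of radius $R$, this cap has area $2\int_0^{\rho/2}\sqrt{2Rh-h^2}\dd h$. This is a concave function of $R$, with value $L\rho^2/2$ and derivative $\kappa$ at $R=\rho$. Bounding both caps by the tangent line proves the lemma.
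\end{proof}

For fixed $x$ and $y$, the logarithmic derivative of the integrand of $I_4$ with respect to $\lambda$ is $1-(1+\alpha_1)^{-1}-(1+\alpha_2)^{-1}$. If $x,y\le2$ and $\lambda\le L\rho^2+\kappa(x+y)$, then $\alpha_1,\alpha_2\ge C\rho^2-2\kappa>1$, so this derivative is positive. Put
\[
p=2\pi\rho-\kappa,\qquad \phi(x)=1+C\rho^2+px+\pi x^2 .
\]
By Lemma~\ref{lem:lens}, the integrand of $I_4$, including its factor $\pi$, is bounded on $[0,2]^2$ by
\[
F(x,y)=\pi e^{-(\pi+C)\rho^2}(\rho+x+y)\big(\phi(x)-\kappa y\big)\big(\phi(y)-\kappa x\big)e^{-p(x+y)-\pi(x^2+y^2)} .
\]
Outside $[0,2]^2$, the original integrand is at most $\pi(\rho+x+y)(1+\pi R^2)e^{-\pi R^2}$, where $R=\rho+\max(x,y)\ge2.95$. Both this function and $|F|$ have integral less than $10^{-8}$ over that part of the quadrant.

The integral of $F$ separates. Let $M_j=\int_0^\infty x^je^{-px-\pi x^2}\dd x$. Then
\[
M_0=e^{p^2/(4\pi)}\Big(\frac12-K_0\Big(\pi,\frac p{2\pi}\Big)\Big),\qquad
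2\pi M_1=1-pM_0,\qquad
2\pi M_{j+1}=jM_{j-1}-pM_j\quad(j\ge1).
\]
With $\Phi_j=(1+C\rho^2)M_j+pM_{j+1}+\pi M_{j+2}$, we obtain
\[
I_4\le\pi e^{-(\pi+C)\rho^2}(\rho\,U_0+U_1)+2\cdot10^{-8},
\]
where
\begin{align*}
U_0&=\Phi_0^2-2\kappa\Phi_1M_0+\kappa^2M_1^2,\\
U_1&=2\Phi_0\Phi_1-2\kappa(\Phi_2M_0+\Phi_1M_1)+2\kappa^2M_1M_2 .
\end{align*}
Table~\ref{tab} lists the values. By Theorem~\ref{thm:master},
\[
\beta\ge0.62050+0.00301+0.04944-0.01267=0.66028>0.6602 ,
\]
which is the lower bound in Theorem~\ref{thm:main}.

\begin{table}[ht]
\centering\small
\caption{Values for $\rho=0.95$, rounded to the digits shown. The bounds in the last row are rounded in the safe direction.}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
$I_1$ & $I_2$ & $I_3$ & $I_4$\\
\midrule
$K_0(\pi/4,\rho)=0.766208$ & $V=0.304236$ & $K_0(\pi,\rho)=0.491374$ & $\kappa=0.344227$\\
$\pi A=1.391636$ & $C=1.913223$ & $e^{-\pi\rho^2}=0.058702$ & $p=5.624799$\\
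$T=0.035370$ & $K_3(\pi,\rho)=0.012738$ & & $M_0=0.153974$\\
 & $K_5(\pi+C,\rho)=0.001374$ & & $M_1=0.021316$\\
 & & & $M_2=0.005424$\\
 & & & $\Phi_0=0.556772$\\
 & & & $\Phi_1=0.094690$\\
 & & & $\Phi_2=0.028351$\\
 & & & $U_0=0.300011$\\
 & & & $U_1=0.101074$\\
 & & & $\pi e^{-(\pi+C)\rho^2}=0.032803$\\
\midrule
$I_1\ge0.62050$ & $I_2\ge0.00301$ & $I_3\ge0.04944$ & $I_4\le0.01267$\\
\bottomrule
\end{tabular}
\end{table}

\section{Derivation of the Upper Bound}\label{sec:upper}

We first state the construction and the computed estimate of \citet{DC}. We then bound from below the slack in that estimate. The notation of this section is independent of Section~\ref{sec:lower}.

\subsection{Tour construction}

The tour follows horizontal strips of height $2$ and is made of blocks. A block consists of the six points
\[
P_i=(\Delta_1+\cdots+\Delta_i,\;Y_i),\qquad i=0,\ldots,5,
\]
where the gaps $\Delta_1,\ldots,\Delta_5$ are exponential with rate $2$, the heights $Y_0,\ldots,Y_5$ are uniform on $[0,2]$, and all eleven variables are independent. Divide $[0,\infty)$ into $12$ intervals of equal probability for a gap, and divide $[0,2]$ into $20$ equal intervals. The \emph{cell} $\sigma$ records the interval containing each of the eleven variables. The last interval for a gap is $[q,\infty)$, where $q=\frac12\log12=1.24245\ldots$.

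For a Hamiltonian path $\Pi$ from $P_0$ to $P_5$, specified by its visiting order, let $\ell(\Pi)$ be its length and put
\[
B_\Pi(\sigma)=\sum_{P_rP_s\in\Pi}\sqrt{\E\big[|P_rP_s|^2\bigm|\sigma\big]} .
\]
Let $\Pi_\sigma$ be an order that minimizes $B_\Pi(\sigma)$.

\begin{theorem}[{\citealp[Sections~4.1 and~4.2]{DC}}]\label{thm:DC}
We have $\beta\le\frac15\E[\ell(\Pi_\sigma)]$. Moreover,
\[
\frac15\E[B_{\Pi_\sigma}(\sigma)]\le\frac{70149051060530822644063354}{5\cdot10^{12}\cdot12^5\cdot20^6}<0.880980 .
\]
\end{theorem}

\subsection{The upper bound}

\citet{DC} conclude by Jensen's inequality, which gives $\E[\ell(\Pi_\sigma)]\le\E[B_{\Pi_\sigma}(\sigma)]$. This step is wasteful for a gap in $[q,\infty)$, whose conditional variance is $1/4$. We say that an edge $P_rP_s$ with $r<s$ \emph{crosses} gap $i$ if $r<i\le s$.

\begin{lemma}\label{lem:hall}
The five edges of any Hamiltonian path on $P_0,\ldots,P_5$ can be matched with the five gaps so that each edge crosses its gap.
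\end{lemma}

\begin{proof}
Any $k$ gaps divide the six points into $k+1$ nonempty groups. The path connects these groups, so at least $k$ of its edges cross one or more of the $k$ gaps. Hall's theorem gives the matching.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\xi$ be exponential with rate $2$, let $z,v\ge0$, and put $f(x)=\sqrt{(q+z+x)^2+v^2}$. Then
\[
\sqrt{\E[f(\xi)^2]}-\E[f(\xi)]\ge\frac1{8\,(z+\psi(v))},
\qquad \psi(v)=1.887+0.685\,v^2+0.0525\,v^4 .
\]
\end{lemma}

\begin{proof}
Write $m=\sqrt{\E[f(\xi)^2]}=\sqrt{(q+\frac12+z)^2+\frac14+v^2}$. The left side is at least $\operatorname{Var}f(\xi)/(2m)$. We bound the variance by a covariance, as in \citet{Cacoullos}. Let $\Gamma$ have density $4xe^{-2x}$ on $(0,\infty)$. Integration by parts gives $\operatorname{Cov}(f(\xi),\xi)=\frac14\E[f'(\Gamma)]$. Since $\operatorname{Var}\xi=\frac14$, the Cauchy--Schwarz and Jensen inequalities give
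\[
\operatorname{Var}f(\xi)\ge\frac14\Big(\E\big[(1+v^2(q+z+\Gamma)^{-2})^{-1/2}\big]\Big)^2
\ge\frac1{4\big(1+v^2\,\E[(q+z+\Gamma)^{-2}]\big)} .
\]
In terms of the exponential integral, for which $E_1(\log12)=0.025415\ldots$, we have
\[
\E[(q+\Gamma)^{-2}]=48(1+\log12)E_1(\log12)-4=0.2514\ldots<1.99^{-2}.
\]
Put $u=1.99+z$. The reverse Minkowski inequality with exponent $-2$ gives $\E[(q+z+\Gamma)^{-2}]\le u^{-2}$. It therefore suffices to show that $(1+v^2/u^2)\,m\le z+\psi(v)$.

We have $\partial m/\partial z\le1$ and $2m\ge u$. Hence the derivative of $(1+v^2/u^2)m$ in $z$ is at most $1+v^2/u^2-2v^2m/u^3\le1$. At $z=0$, the inequality of arithmetic and geometric means gives
\[
\Big(1+\frac{v^2}{u^2}\Big)m\le\Big(1+\frac{v^2}{1.99^2}\Big)\sqrt{3.29+v^2}
\le\Big(1+\frac{v^2}{1.99^2}\Big)\frac{9.08+v^2}{2\sqrt{5.79}}\le\psi(v). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:slack}
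$\E[B_{\Pi_\sigma}(\sigma)]-\E[\ell(\Pi_\sigma)]>0.01003$.
\end{proposition}

\begin{proof}
For each cell $\sigma$, fix a matching for $\Pi_\sigma$ as in Lemma~\ref{lem:hall}, and let $e_i$ be the edge matched with gap $i$. Its length is $|e_i|=\sqrt{(\Delta_i+z_i)^2+v_i^2}$, where $z_i$ is the sum of the other gaps it crosses and $v_i$ is its vertical extent. The path does not contain the edge $P_0P_5$. Hence $z_i\le Z_i$ and $v_i\le R_i$, where $Z_i$ and $R_i$ are defined as follows, without reference to the path.
\begin{itemize}
\item For $i\in\{1,5\}$, let $Z_i=\Delta_2+\Delta_3+\Delta_4$. Let $R_1$ be the range of $Y_0,\ldots,Y_4$, and let $R_5$ be the range of $Y_1,\ldots,Y_5$. Then $\E Z_i=3/2$, $\E R_i^2=40/21$ and $\E R_i^4=40/9$.
\item For $i\in\{2,3,4\}$, let $Z_i=\sum_{j\ne i}\Delta_j-\min(\Delta_1,\Delta_5)$, and let $R_i$ be the range of all six heights. Then $\E Z_i=7/4$, $\E R_i^2=15/7$ and $\E R_i^4=16/3$.
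\end{itemize}
The moments follow because half the range of $k$ heights has the $\mathrm{Beta}(k-1,2)$ distribution. Thus $\E[Z_i+\psi(R_i)]$ is less than $4.926$ in the first case and less than $5.385$ in the second.

Suppose that $\sigma$ places $\Delta_i$ in $[q,\infty)$. Given $\sigma$, the variable $\Delta_i-q$ is exponential with rate $2$ and is independent of the other ten variables. Condition on those ten variables, and use the concavity of the square root and Lemma~\ref{lem:gap}. This gives
\[
\sqrt{\E\big[|e_i|^2\bigm|\sigma\big]}-\E\big[|e_i|\bigm|\sigma\big]
\ge\E\Big[\frac{\one\{\Delta_i\ge q\}}{8(Z_i+\psi(R_i))}\Bigm|\sigma\Big].
\]
For all other cells, the same inequality holds because its right side is zero. The event $\{\Delta_i\ge q\}$ has probability $1/12$ and is independent of $(Z_i,R_i)$. Summing over $i$, taking expectations and applying Jensen's inequality to the reciprocal, we obtain
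\[
\E[B_{\Pi_\sigma}(\sigma)]-\E[\ell(\Pi_\sigma)]
\ge\frac1{96}\Big(\frac2{4.926}+\frac3{5.385}\Big)>0.01003 . \qedhere
\]
\end{proof}

Theorem~\ref{thm:DC} and Proposition~\ref{prop:slack} give
\[
\beta<0.880980-0.002006<0.8790 ,
\]
which completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have shown that $0.6602\le\beta\le0.8790$. The new lower bound closes about a quarter of the distance from the previous deterministic bound to the empirical value $0.712$, and it needs neither sampling nor high-dimensional quadrature. The gain in the upper bound is much smaller and rests on the computation of \citet{DC}.

The value of $\beta$ remains undetermined. Our lower bound uses only branch points of degree three, and its potentials depend only on second-neighbor distances, so both ingredients leave room for improvement. For the upper bound, the simulations of \citet{GG} suggest that a rigorous analysis of moves between strips could give a substantially larger gain.

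\section*{Disclosure of AI Use}
This paper was written by an AI model.

\section*{Code and Data}
No code was run for this paper. Apart from the quoted estimate in Theorem~\ref{thm:DC}, every number in the proofs is the value of a displayed formula or series.

\begin{thebibliography}{99}\small

\bibitem[Applegate et~al.(2006)]{ABCC}
Applegate DL, Bixby RE, Chv\'atal V, Cook WJ (2006) \emph{The Traveling Salesman Problem: A Computational Study} (Princeton University Press).

\bibitem[Avram and Bertsimas(1992)]{AB}
Avram F, Bertsimas D (1992) The minimum spanning tree constant in geometrical probability and under the independent model: A unified approach. \emph{Ann. Appl. Probab.} 2:113--130.

\bibitem[Beardwood et~al.(1959)]{BHH}
Beardwood J, Halton JH, Hammersley JM (1959) The shortest path through many points. \emph{Proc. Cambridge Philos. Soc.} 55:299--327.

\bibitem[Cacoullos(1982)]{Cacoullos}
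Cacoullos T (1982) On upper and lower bounds for the variance of a function of a random variable. \emph{Ann. Probab.} 10:799--809.

\bibitem[Carlsson and Yu(2026)]{CY}
Carlsson JG, Yu J (2026) A new upper bound for the Euclidean TSP constant. \emph{INFORMS J. Comput.} 38:341--356.

\bibitem[Clisby and McCoy(2004)]{CM}
Clisby N, McCoy BM (2004) Analytic calculation of $B_4$ for hard spheres in even dimensions. \emph{J. Stat. Phys.} 114; arXiv:cond-mat/0303098.

\bibitem[Dong and Cao(2026)]{DC}
Dong Z, Cao J (2026) New bounds for the Euclidean TSP constant. arXiv:2610.02809.

\bibitem[Edelsbrunner et~al.(2017)]{ENR}
Edelsbrunner H, Nikitenko A, Reitzner M (2017) Expected sizes of Poisson--Delaunay mosaics and their discrete Morse functions. \emph{Adv. Appl. Probab.} 49:745--767.

\bibitem[Gaudio and Guan(2026)]{GG}
Gaudio J, Guan CK (2026) An improved upper bound for the Euclidean TSP constant using band crossovers. arXiv:2602.11250.

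\bibitem[Gaudio and Jaillet(2020)]{GJ}
Gaudio J, Jaillet P (2020) An improved lower bound for the traveling salesman constant. \emph{Oper. Res. Lett.} 48:67--70.

\bibitem[Held and Karp(1970)]{HK}
Held M, Karp RM (1970) The traveling-salesman problem and minimum spanning trees. \emph{Oper. Res.} 18:1138--1162.

\bibitem[Hemmer(1965)]{Hemmer}
Hemmer PC (1965) Virial coefficients for the hard-core gas in two dimensions. \emph{J. Chem. Phys.} 42:1116--1118.

\bibitem[Last and Penrose(2018)]{LP}
Last G, Penrose M (2018) \emph{Lectures on the Poisson Process} (Cambridge University Press).

\bibitem[Rowlinson(1964)]{Rowlinson}
Rowlinson JS (1964) The virial expansion in two dimensions. \emph{Mol. Phys.} 7:593--594.

\bibitem[Steele(1997)]{Steele}
Steele JM (1997) \emph{Probability Theory and Combinatorial Optimization} (SIAM).

\bibitem[Steinerberger(2015)]{Stein}
Steinerberger S (2015) New bounds for the traveling salesman constant. \emph{Adv. Appl. Probab.} 47:27--36.

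\end{thebibliography}

\end{document}
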